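\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Elementary realization of relative periods]{Elementary realization of relative periods in every component of a stratum}
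\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen--Faraco and Le Fils determined the relative period representations that occur in a given connected component of a stratum of holomorphic differentials. We give a short proof of their theorem that uses neither Ratner's theory nor any earlier realization theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $S$ be a closed oriented surface of genus $g\ge2$, let $Z=\{z_0,\dots,z_k\}\subset S$, and let $\mu=(a_0,\dots,a_k)$ be a list of non-negative integers with sum $2g-2$. The stratum $\cH_g(\mu)$ consists of the pairs $(X,\omega)$ of a Riemann surface and a holomorphic differential with zeros of orders $a_0,\dots,a_k$, a zero of order $0$ being a marked regular point. A \emph{relative period representation} is a homomorphism
\[
\chi\colon H_1(S,Z,\Z)\longrightarrow\C .
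\]
It is \emph{realized} by $(X,\omega)\in\cH_g(\mu)$ if some orientation-preserving homeomorphism $f\colon S\to X$ sends each $z_i$ to a zero of order $a_i$ and satisfies $\chi(\gamma)=\int_{f(\gamma)}\omega$ for all $\gamma$. We write $\chi_a$ for the restriction of $\chi$ to $H=H_1(S,\Z)$ and $\Gamma=\chi(H)$ for the group of absolute periods. For any symplectic basis $\{\alpha_j,\beta_j\}$ of $H$ we set
\begin{equation}\label{eq:vol}
\vol(\chi)=\sum_{j=1}^g D(\alpha_j,\beta_j),\qquad\text{where}\quad D(u,v)=\im\big(\,\overline{\chi(u)}\,\chi(v)\big).
\end{equation}

Haupt \cite{Hau} found the representations $\chi_a$ that are periods of holomorphic differentials, and Kapovich \cite{Kap} recovered his theorem from Ratner's theory. The orders of the zeros were prescribed by Le Fils \cite{LF1} and by Bainbridge--Johnson--Judge--Park \cite{BJJP}, who also prescribed the connected component. Filip \cite[Question 3.1.15]{Fil} asked about relative periods, and the answer was obtained independently by Chen--Faraco \cite{CF} and Le Fils \cite{LF2}. To state it, call two points of $Z$ equivalent if $\chi(\delta)\in\Gamma$ for a path $\delta$ joining them, and let $Z_0,\dots,Z_\ell$ be the equivalence classes.

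\begin{thma}[Chen--Faraco, Le Fils]\label{thm:main}
Let $\cC$ be any connected component of $\cH_g(\mu)$. Then $\chi$ is realized in $\cC$ if and only if $\vol(\chi)>0$ and, when $\Gamma$ is a lattice,
\begin{equation}\label{eq:fibre}
\sum_{z_i\in Z_j}(a_i+1)\ \le\ d:=\frac{\vol(\chi)}{\area(\C/\Gamma)}\qquad\text{for }j=0,\dots,\ell .
\end{equation}
\end{thma}

\noindent Chen and Faraco phrase their main theorem as a passage from absolute to relative periods. In that form it reads as follows.

\begin{cor}\label{cor:main}
Suppose that $\chi_a$ is realized in $\cH_g(\mu)$. Then $\chi$ is realized in every component of $\cH_g(\mu)$, unless $\Gamma$ is a lattice and \eqref{eq:fibre} fails, in which case it is realized in none.
\end{cor}

\noindent The exception is not mentioned in the statement of \cite[Theorem A]{CF}, but it is derived in \cite[\S5.1]{CF} and cannot be dropped. For example, a double cover of a torus lies in $\cH_2(1,1)$ and has $d=2$. If we keep its absolute periods and ask for a relative period in $\Gamma$, then \eqref{eq:fibre} becomes $4\le2$.

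\subsection{Earlier proofs}
The proof in \cite{CF} starts from the theorem of \cite{BJJP}, which rests on the classification of the closures of isoperiodic leaves in \cite{CDF}. It also uses the existence theorem for primitive branched covers \cite{BGKZ}. The proof in \cite{LF2} uses the orbit closures obtained in \cite{Kap,CDF} from Ratner's theory, together with an analysis of genus two from \cite{LF1}. Both papers then build covers of the torus separately for each type of component.

Our proof needs only the classification of components by Kontsevich and Zorich \cite{KZ} and textbook facts on mapping classes. In particular, it reproves the absolute theorems of \cite{Hau,LF1,BJJP}: apply Theorem \ref{thm:main} with all the classes $Z_j$ singletons.

\subsection{The strategy of the proof}
When $\Gamma$ is not discrete, we take a polygon representing a surface with one cylinder in $\cC$. Two explicit changes of homology basis turn the periods of $\chi$, absolute and relative together, into the sides of a polygon with the same gluings. This works for all non-discrete $\Gamma$, apart from one situation in genus two where Euclid's algorithm suffices. When $\Gamma$ is a lattice, we obtain all the required covers from a single surgery on a torus: slit a centrally symmetric arc and reglue its edges in reverse order.

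Several ingredients are borrowed. Normalizing the periods before building a surface goes back to Haupt, and the changes of basis that we call shears are used to adjust the volume of a handle in \cite{CDF} and \cite[\S4]{LF1}. Both \cite{CF} and \cite{LF2} slit a $d\times1$ torus along one horizontal line per fibre and then move the branch values. Our swaps are the handles of \cite[\S5.6]{CF}, horizontal reversals give hyperelliptic surfaces in \cite[\S4]{LF2}, and parallel slits joining two zeros appear in \cite{LF1,BJJP}. The simplification comes from the direct argument of \S\ref{sec:dense}, and from the zigzag arcs of \S\ref{sec:lattice}, which let one construction serve every component.

\subsection{Structure of the paper}
Background and changes of basis are in \S\ref{sec:prelim}, and the surgery is in \S\ref{sec:surgery}. We prove Theorem \ref{thm:main} for non-discrete $\Gamma$ in \S\ref{sec:dense} and for lattices in \S\ref{sec:lattice}.

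\section{Preliminaries on strata and period representations}\label{sec:prelim}

\subsection{Components of strata}
We view $(X,\omega)$ as a translation surface, on which a zero of order $a$ is a cone point of angle $2\pi(a+1)$. The group $\mathrm{GL}_2^+(\R)$ preserves each component and acts linearly on periods, so we may apply it to $\chi$ freely.

If all zeros have even order, the \emph{parity} of $(X,\omega)$ is
\begin{equation}\label{eq:parity}
\sum_{j=1}^g\big(\Ind(\alpha_j)+1\big)\big(\Ind(\beta_j)+1\big)\pmod 2 .
\end{equation}
Here the symplectic basis is represented by smooth simple closed curves avoiding the zeros, and $\Ind$ is the number of turns made by the tangent vector. A flat torus is odd.

\begin{thm}[Kontsevich--Zorich \cite{KZ}]\label{thm:KZ}
Assume that all $a_i$ are positive.
\begin{enumerate}
\item For $\mu=(2g-2)$ or $(g-1,g-1)$, the surfaces with a hyperelliptic involution, exchanging the two zeros in the second case, form a component, called hyperelliptic.
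\item If some $a_i$ is odd, there is at most one non-hyperelliptic component. Otherwise parity is constant on components, and there is at most one non-hyperelliptic component of each parity.
\item In genus two both strata are connected and hyperelliptic. In genus three the even components are exactly the two hyperelliptic ones.
\end{enumerate}
\end{thm}

\noindent We also use the fact that every component contains a surface made of a single horizontal cylinder \cite{KZ,Zor}. It is reproved in Remark \ref{rmk:onecyl}.

\subsection{Changes of basis}
An \emph{adapted basis} of $H_1(S,Z,\Z)$ consists of a symplectic basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $H$ and classes $\delta_1,\dots,\delta_k$ with $\partial\delta_i=z_i-z_0$. The same definition applies to a translation surface with labelled zeros. We write $H'$ for the span of the $\alpha_j,\beta_j$ with $j\ge2$. Recall that every primitive vector of a unimodular symplectic lattice belongs to a symplectic basis. Dually, every integral linear form vanishes on all but one of the vectors of some symplectic basis.

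\begin{lem}\label{lem:basis}
Suppose that the periods of $\omega$ on an adapted basis of $X$ equal the values of $\chi$ on an adapted basis of $S$, where for the classes $\delta_i$ we only require equality modulo $\Gamma$. Then $(X,\omega)$ realizes $\chi$.
\end{lem}

\begin{proof}
Adding absolute classes to the $\delta_i$, we make all the values equal. Mapping classes induce all of $\mathrm{Sp}(2g,\Z)$, and pushing $z_i$ along a loop adds the class of that loop to $\delta_i$; see \cite[Chapters 4 and 6]{FM}. Hence a homeomorphism carries one basis to the other.
\end{proof}

A \emph{shear along $\alpha_r$} adds arbitrary integer multiples of $\alpha_r$ to the $\delta_i$, and makes the substitutions
\[
\alpha_j\mapsto\alpha_j+m_j\alpha_r,\quad\beta_j\mapsto\beta_j+n_j\alpha_r\quad(j\ne r),\qquad
\beta_r\mapsto\beta_r+\sum_{j\ne r}(n_j\alpha_j-m_j\beta_j)+n_r\alpha_r
\]
with arbitrary integers $m_j,n_j$. The result is again an adapted basis. Its first use is the following known normal form; compare \cite[\S2]{LF1} and \cite[Lemma 9.1]{CDF}.

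\begin{lem}\label{lem:normal}
If $\Gamma=\Z[\ii]$ and $\vol(\chi)=d$, then there is a symplectic basis with $\chi(\alpha_1)=d$, $\chi(\beta_1)=\ii$, $\chi(\alpha_2)=1$, and all other values zero.
\end{lem}

\begin{proof}
Choose a basis on which $\im\chi$ vanishes except for $\im\chi(\beta_1)=1$. Then $\chi(\alpha_1)=d$ by \eqref{eq:vol}, and $\chi(\Z\alpha_1\oplus H')=\Z$. Choose the basis of $H'$ so that $\chi$ vanishes on it except at $\alpha_2$; then $\chi(\alpha_2)$ is prime to $d$. After the shear along $\alpha_1$ that adds $\alpha_1$ to $\beta_2$, we have $\chi(H')=\Z$. So we may choose the basis of $H'$ again, with $\chi(\alpha_2)=1$ and the other values zero. Finally, shear along $\alpha_2$, choosing $n_1$ so that $\chi(\beta_1)=\ii$ and then $n_2$ so that $\chi(\beta_2)=0$.
\end{proof}

\subsection{The necessary conditions and marked points}
If $(X,\omega)$ realizes $\chi$, then $\vol(\chi)$ is its area, by Riemann's bilinear relations. If moreover $\Gamma$ is a lattice, integrating $\omega$ from $z_0$ gives a branched cover $X\to\C/\Gamma$ of degree $d$. Its local degree at $z_i$ is $a_i+1$, and each $Z_j$ lies in one fibre. This proves that the conditions of Theorem \ref{thm:main} are necessary.

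For sufficiency we may discard the marked regular points. Indeed, forgetting them gives a bijection on components. Number the points so that $a_0>0$, and suppose that $(X,\omega)$ realizes $\chi$ on the zeros of positive order. By Lemma \ref{lem:basis} we need distinct regular points $q_i$, one for each $a_i=0$, with $\int_{z_0}^{q_i}\omega\equiv\chi(\delta_i)$ modulo $\Gamma$. If $\Gamma$ is a lattice, \eqref{eq:fibre} says that each fibre has enough regular points. If $\Gamma$ is not discrete, travel from $z_0$ along the vector $\chi(\delta_i)$, keeping the same direction through any zero on the way. A local primitive of $\omega$ is an open map, so infinitely many points near the endpoint can serve as $q_i$.

\medskip
\textit{Convention.} From now on all $a_i$ are positive and $\vol(\chi)>0$. In particular, if $\Gamma$ is discrete then it is a lattice.

\section{A surgery on translation surfaces}\label{sec:surgery}

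\begin{defn}[Reversal]
Let $A$ be an embedded polygonal arc in a translation surface $X$, with vertices $P_0,\dots,P_N$ and edges $s_1,\dots,s_N$, where $N\ge2$. Assume that all points of $A$ except possibly $P_0$ are regular, and that $s_j$ and $s_{N+1-j}$ have the same period for every $j$. To \emph{reverse} $A$, slit $X$ along it and glue the left side of each $s_j$ to the right side of $s_{N+1-j}$ by a translation.
\end{defn}

\noindent The new surface $X'$ is connected and has the same area. Its absolute periods include those of $X$, because closed curves can be pushed off $A$. The gluing is that of a $2N$-gon with opposite sides identified. Thus \emph{if $N$ is even, all the $P_j$ merge into one point; if $N$ is odd, those of even index merge into one point and those of odd index into another}. The cone angles of merged points add up.

\begin{lem}\label{lem:hyp}
If $X$ is a flat torus, then $X'$ lies in the hyperelliptic component of $\cH(N)$ when $N$ is even, and of $\cH(n,n)$ when $N=2n+1$.
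\end{lem}

\begin{proof}
The orders are as stated, so $X'$ has genus $g'=1+\lfloor N/2\rfloor$. The involution $z\mapsto P_0+P_N-z$ of the torus preserves $A$ and exchanges the left side of $s_j$ with the right side of $s_{N+1-j}$. It therefore induces an involution of $X'$. This fixes the midpoints of the $N$ glued edges and three points outside $A$. It fixes the zero if $N$ is even, and exchanges the two zeros if $N$ is odd. In both cases there are $2g'+2$ fixed points, so the involution is hyperelliptic.
\end{proof}

A \emph{swap} is the reversal of a straight horizontal arc with two edges of length one. It raises the order of $P_0$ by two and creates the absolute period $1$.

\begin{lem}\label{lem:swap}
Let $X'$ be obtained from $X$ by a swap.
\begin{enumerate}
\item If all zeros of $X$ have even order, then $X$ and $X'$ have the same parity.
\item If $X$ has genus at least two, then $X'$ is not in a hyperelliptic component.
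\end{enumerate}
\end{lem}

\begin{proof}
(1) Take curves forming a symplectic basis of $X$ and avoiding $A$. For $j=1,2$, let $c_j$ leave the midpoint of the left side of $s_j$, run close to the slit around its end $P_2$, and arrive at the midpoint of the right side of $s_{3-j}$. In $X'$ these are simple closed curves of index $\pm1$ that cross once. They complete the basis and contribute $0$ to \eqref{eq:parity}.

(2) The two glued edges are closed horizontal saddle connections $\gamma_1,\gamma_2$ at the new zero $z$. Their four ends alternate around $z$, at consecutive angles $\pi,2\pi,\pi$. So $\gamma_1\cdot\gamma_2=\pm1$, and the four ends lie in a sector of angle $4\pi$. Suppose that $X'$ is in a hyperelliptic component, with involution $\tau$. Since $\tau$ acts as $-1$ on homology, the horizontal saddle connection $\tau\gamma_2$ satisfies $\gamma_1\cdot\tau\gamma_2\ne0$. If $\tau(z)\ne z$, these two loops are disjoint, a contradiction. If $\tau(z)=z$, then $z$ is the only zero, and its cone angle is at least $10\pi$. Now $\tau$ rotates the cone by half of its angle, which moves the sector off itself. Hence $\gamma_1$ and $\tau\gamma_2$ meet only at $z$ and do not cross there, again a contradiction.
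\end{proof}

\section{Non-discrete representations}\label{sec:dense}

\noindent In this section $\Gamma$ is not discrete. Orthogonal complements refer to the intersection form, and $D$ is the form in \eqref{eq:vol}.

\subsection{A dichotomy}

\begin{lem}\label{lem:dich}
At least one of the following holds.
\begin{enumerate}
\item[(a)] For some primitive $\alpha\in H$, the group $D(\alpha,\alpha^\perp)$ is dense in $\R$.
\item[(b)] The genus is two, $\chi_a$ is injective, and $\chi(\alpha_1)/\chi(\alpha_2)$ is real for some symplectic basis.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (a) fails, and extend $\chi_a$ and $D$ to $V=H\otimes\Q$. A subgroup of $\R$ that is not dense is cyclic, so
\begin{equation}\label{eq:rank}
\dim_\Q D(u,u^\perp)\le1\qquad\text{for every }u\in V .
\end{equation}

Assume that $\chi(c)=0$ for some non-zero $c\in V$. Take any $u$ with $u\cdot c\ne0$ and $\chi(u)\ne0$, and let $W=\{u,c\}^\perp$. The symplectic plane spanned by $u$ and $c$ contributes nothing to the volume, so $\chi(W)$ spans $\C$ over $\R$. Hence $D(u,W)\ne0$. The distinct hyperplanes $u^\perp$ and $(u+c)^\perp$ contain $W$, and $D(u+c,\cdot)=D(u,\cdot)$. By \eqref{eq:rank}, the map $D(u,\cdot)$ sends both hyperplanes onto the line $D(u,W)$. Therefore $\dim_\Q D(u,V)=1$. Now choose two such vectors $u,u'$ with $D(u,u')\ne0$; a generic pair will do. For every $h\in V$, both $D(u,h)$ and $D(u',h)$ are rational multiples of $D(u,u')$. By Cramer's rule $\Gamma\subset\Q\chi(u)+\Q\chi(u')$. As $\Gamma$ is finitely generated, it is discrete, a contradiction. So $\chi_a$ is injective.

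For $u\ne0$, the subspace $K_u=\{h\in u^\perp: D(u,h)=0\}$ has codimension at most two in $V$ by \eqref{eq:rank}, and $\chi(K_u)\subset\R\chi(u)$. If $D(u,u')\ne0$, then $K_u\cap K_{u'}\subset\ker\chi_a=0$, so $g=2$. Finally, $K_u$ contains a plane through $u$, which is Lagrangian. A basis of the integral points of this plane can be taken as $\alpha_1,\alpha_2$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:a}
In case {\rm(a)}, $\chi$ is realized in every component $\cC$ of $\cH_g(\mu)$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of polygons.} Take $X_0\in\cC$ with one horizontal cylinder, and label its zeros according to $\mu$. Each horizontal saddle connection occurs once on the bottom of the cylinder and once on the top. Choose one of them, $e_0$, and cut the cylinder along a segment $\alpha$ joining the left ends of its two copies. Up to $\mathrm{GL}_2^+(\R)$, we get a rectangle with vertical sides $\alpha$ of period $\ii$. Its bottom is $e_0,e_1,\dots,e_n$ and its top is $e_0,e_{\sigma(1)},\dots,e_{\sigma(n)}$, for some permutation $\sigma$. The classes $\alpha,e_0,\dots,e_n$ form a basis of the relative homology of $X_0$.

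Let $w_0,\dots,w_n\in\C$ have positive real parts, and suppose that the slopes of $w_1,\dots,w_n$ are non-decreasing. Draw the broken line $w_0,w_1,\dots,w_n$ from $0$, and the broken line $w_0,w_{\sigma(1)},\dots,w_{\sigma(n)}$ from $\ii$. A convex broken line lies on or below each of its rearrangements, so the second line stays at least $1$ above the first. Together with two vertical sides they bound a polygon. Gluing it as in $X_0$ gives a surface $X(w)$. This surface lies in $\cC$, since we can deform it to $X_0$ by first scaling all $\im w_j$ to zero and then changing the real parts.

For $t>0$ we use the parameters
\begin{equation}\label{eq:box}
t<\re w_j<2t,\qquad 3^j\le\im w_j<3^j+1\qquad(j=1,\dots,n),
\end{equation}
for which the slopes increase. Then
\begin{equation}\label{eq:area}
\area X(w)=\re w_0+F(w_1,\dots,w_n),\qquad 0<F\le Kt,
\end{equation}
where $F$ is the area of the part of the polygon to the right of $e_0$, and $K$ depends only on $n$.

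\smallskip
\emph{Step 2: a basis of $X_0$.} Let $M$ be the span of $\alpha,e_1,\dots,e_n$. It is the kernel of the intersection number with the closed curve, homologous to $\alpha$, that joins the midpoints of the two copies of $e_0$. Complete $\alpha_1=\alpha$ to an adapted basis of $X_0$. After subtracting multiples of $\beta_1$ from the $\delta_i$, the vectors other than $\beta_1$ form a basis of $M$. Thus
\[
B=\{\alpha_2,\beta_2,\dots,\alpha_g,\beta_g,\delta_1,\dots,\delta_k\}\qquad\text{and}\qquad\{e_1,\dots,e_n\}
\]
are two bases of $M/\Z\alpha$. Define $\xi\colon M\to\Z$ by $\xi(\alpha)=0$ and $\xi(e_j)=1$ for $1\le j\le n$. We choose the symplectic basis of $H'$ so that $\xi(\alpha_2)=0$.

Any adapted basis of $S$, matched with this one, lets us regard $\chi$ as a function on the relative homology of $X_0$. We now choose a suitable one.

\smallskip
\emph{Step 3: two shears on $S$.} Take for $\alpha_1$ the class given by (a), and multiply $\chi$ by a scalar so that $\chi(\alpha_1)=\ii$. Then (a) says that $\re\chi(H')$ is dense in $\R$. Fix $t>0$ with $Kt<\vol(\chi)$, and let $\varepsilon>0$. There is a primitive vector of $H'$ on which $0<\re\chi<\varepsilon$, and we take it as $\alpha_2$. A shear along $\alpha_2$ with $m_1=n_1=0$ then achieves
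\[
\big|\re\chi(\gamma)-\tfrac32t\,\xi(\gamma)\big|<\varepsilon\qquad\text{for all }\gamma\in B .
\]
For $\varepsilon$ small enough, this gives $t<\re\chi(e_j)<2t$ for $j=1,\dots,n$. Next, a shear along $\alpha_1$ adds arbitrary integer multiples of $\ii$ to the values of $\chi$ on $B$, or equivalently on $e_1,\dots,e_n$. So we can arrange that $w_j=\chi(e_j)$ satisfies \eqref{eq:box} for $j=1,\dots,n$.

It remains to check that $\re\chi(e_0)>0$. Let $\chi_{w_0}$ agree with $\chi$ on $M$ and take the value $w_0$ on $e_0$. Only $\beta_1$ involves $e_0$, so $\vol(\chi_{w_0})$ is a real affine function of $w_0$. By \eqref{eq:area} it equals $\re w_0+F$ when $\re w_0>0$, and hence for all $w_0$. Therefore
\[
\re\chi(e_0)=\vol(\chi)-F\ge\vol(\chi)-Kt>0 .
\]
With $w_0=\chi(e_0)$, the surface $X(w)$ realizes $\chi$ by Lemma \ref{lem:basis}.
\end{proof}

\subsection{The remaining case in genus two}

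\begin{prop}\label{prop:b}
In case {\rm(b)}, $\chi$ is realized in $\cH_2(\mu)$, which is connected.
\end{prop}

\begin{proof}
After a rotation and changes of sign in the basis, the numbers $x_j=\chi(\alpha_j)$ are positive. Their ratio is irrational because $\chi_a$ is injective. With $y_j=\im\chi(\beta_j)$ we have $\vol(\chi)=x_1y_1+x_2y_2$. Run Euclid's algorithm: if $x_1>x_2$, replace $\alpha_1$ by $\alpha_1-\alpha_2$ and $\beta_2$ by $\beta_2+\beta_1$, and otherwise do the same with the indices exchanged. Then $x_1,x_2\to0$, while $\max|y_j|$ does not increase as long as $y_1y_2\le0$. The volume is constant and positive, so at some stage $y_1,y_2>0$. We may assume that $x_1>x_2$ at that stage.

We finish with the usual connected sums of the tori $T_j=\C/(\Z\chi(\alpha_j)+\Z\chi(\beta_j))$, as in \cite{McM,LF1}. For $\mu=(2)$, slit $T_1$ along a horizontal segment of length $x_2$. Glue to the two sides of the slit the horizontal sides of the parallelogram spanned by $\chi(\alpha_2)$ and $\chi(\beta_2)$, and identify its other two sides.

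For $\mu=(1,1)$, choose $r\equiv\chi(\delta_1)$ modulo $\Gamma$ with $|\im r|<\min(y_1,y_2)$. If $r$ is real, use the density of $\Z x_1+\Z x_2$ to arrange $0<r<x_2$. A segment of period $r$ embeds in both tori. Slit them along it and glue them crosswise. In both cases Lemma \ref{lem:basis} applies.
\end{proof}

\section{Covers of the torus with prescribed relative periods}\label{sec:lattice}

\noindent We now assume that $\Gamma$ is a lattice and that \eqref{eq:fibre} holds. We normalize $\Gamma=\Z[\ii]$ and put $E=\C/\Z[\ii]$.

\begin{prop}\label{prop:cover}
Every component $\cC$ of $\cH_g(\mu)$ contains a surface of area $d$ whose group of absolute periods is $\Z[\ii]$, and whose zeros are partitioned into $Z_0,\dots,Z_\ell$ by the fibres of its projection to $E$.
\end{prop}

We start from the torus $T=\C/(d\Z+\ii\Z)$, which covers $E$ with degree $d$. For $j$ modulo $\ell+1$, let the \emph{level} $L_j\subset T$ be the horizontal circle at height $j/(\ell+1)$. Its $d$ points with integer real part are its \emph{nodes}; they form a fibre of $T\to E$. All our reversals will glue points with the same image in $E$. The result is therefore a branched cover of $E$ of degree $d$, whose absolute periods lie in $\Z[\ii]$ and include $\ii$. We must obtain the right zeros, the period $1$, and the right component.

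\subsection{One zero}\label{ssec:one}
Let $\mu=(2g-2)$. Put $n=2g-2$ if $\cC$ is hyperelliptic. Otherwise put $n=4$ if $\cC$ is even, and $n=2$ if it is odd. By \eqref{eq:fibre} there are $2g-1$ consecutive nodes on $L_0$. Reverse the horizontal arc with $n$ unit edges through the first $n+1$ of them. Then absorb the others two at a time, by swaps starting at the last node used. This gives a single zero of order $2g-2$ and the period $1$.

If $\cC$ is hyperelliptic, the surface lies in $\cC$ by Lemma \ref{lem:hyp}. Otherwise $n<2g-2$ by Theorem \ref{thm:KZ}(3), so the last step is a swap on a surface of genus at least two. The first reversal gives an even surface for $n=4$, by Lemma \ref{lem:hyp} and Theorem \ref{thm:KZ}(3), and an odd one for $n=2$, by Lemma \ref{lem:swap}(1). So the final surface is in a non-hyperelliptic component of the required parity, by Lemma \ref{lem:swap}.

\subsection{Several zeros}\label{ssec:several}
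Let $k\ge1$. The construction is the same, except that the first reversals create zeros in pairs.

\smallskip
\emph{Step 1: pairing the zeros.} Choose disjoint pairs in $Z$ and an integer $n$ as follows.
\begin{center}
\begin{tabular}{lll}
Component $\cC$ & Pairs & $n$\\ \hline
hyperelliptic & the two zeros & $g-1$\\
non-hyperelliptic, some $a_i$ odd & all zeros of odd order & $1$\\
non-hyperelliptic, even & any one pair & $2$\\
non-hyperelliptic, odd & none & --
\end{tabular}
\end{center}
Each paired zero has order $n$ plus a non-negative even number, and each unpaired zero has even order. In the second row, pair the zeros inside their own classes as far as possible. Then, in every row, each class contains at most one zero whose partner is in another class. Number the classes so that every such pair has the form $(u,v)$ with $u\in Z_j$ and $v\in Z_{j+1}$. Call these pairs \emph{rising} and the others \emph{flat}.

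If every zero belongs to a flat pair, we make one change. Choose a pair $(u_j,v_j)$ in each class $Z_j$, and replace these by the pairs $(u_j,v_{j+1})$, with $j$ modulo $\ell+1$. We declare the new pairs rising, even when $\ell=0$. In all cases we now have a rising pair or an unpaired zero, and for each $j$ at most one pair rises from $Z_j$ to $Z_{j+1}$.

\smallskip
\emph{Step 2: the arcs.} Give each $z_i\in Z_j$ a \emph{block} of $a_i+1$ consecutive nodes on $L_j$. By \eqref{eq:fibre} we can make the blocks disjoint, with the block of $v$ immediately to the right of the block of $u$ for every flat pair $(u,v)$. For each pair $(u,v)$, take the last $n+1$ nodes of the block of $u$ and the first $n+1$ nodes of the block of $v$. Join them by an arc with $2n+1$ edges, as in Figure \ref{fig:arcs}.
\begin{itemize}
\item For a flat pair these nodes are consecutive, and we use the horizontal arc with unit edges through them.
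\item For a rising pair they lift to $p,\dots,p+n$ and $q,\dots,q+n$ in $\C$, with $\im(q-p)=1/(\ell+1)$. We use the zigzag
\[
p,\ q,\ p+1,\ q+1,\ \dots,\ p+n,\ q+n .
\]
\end{itemize}
The edges of a zigzag have periods $q-p$ and $1+p-q$ alternately, so it can be reversed. It lies in the strip between two successive levels, meets the levels only at its vertices, and is embedded in the strip because $n<d$. Each strip contains at most one zigzag and the blocks are disjoint. Hence the arcs are embedded in $T$ and pairwise disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-0.5,-0.7) rectangle (7.5,2.1);
\draw[gray!50] (-0.5,0)--(7.5,0);
\draw[gray!50] (-0.5,1.4)--(7.5,1.4);
\node[left] at (-0.5,0) {$L_0$};
\node[left] at (-0.5,1.4) {$L_1$};
\draw[very thick,blue] (0,1.4)--(3,1.4);
\draw[very thick,blue] (5,0)--(6,1.4)--(6,0)--(7,1.4);
\draw[very thick,orange,dashed] (0,0)--(2,0);
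\draw[very thick,orange,dashed] (3,0)--(5,0);
\draw[very thick,orange,dashed] (3,1.4)--(5,1.4);
\foreach \x in {0,...,7} {\fill (\x,0) circle (1.6pt); \fill (\x,1.4) circle (1.6pt);}
\foreach \x in {0,1,2} {\node[below] at (\x,-0.05) {$z$};}
\foreach \x in {3,4,5,6} {\node[below] at (\x,-0.05) {$u$};}
\foreach \x in {0,2} {\node[above] at (\x,1.45) {$u'$};}
\foreach \x in {1,3,4,5} {\node[above] at (\x,1.45) {$v'$};}
\foreach \x in {6,7} {\node[above] at (\x,1.45) {$v$};}
\end{tikzpicture}
\caption{The construction for $d=8$, with zeros $z,u$ of orders $2,3$ in one fibre and $u',v',v$ of orders $1,3,1$ in another. The pair $(u',v')$ is flat and $(u,v)$ is rising. Solid arcs are reversed first, and dashed arcs are swaps. Each label shows the zero that the node becomes.}
\label{fig:arcs}
\end{figure}

\smallskip
\emph{Step 3: the surgeries.} Reverse all these arcs. Each pair $(u,v)$ yields two zeros of order $n$, with $u$ at the initial end of its arc and $v$ at the final end. An even number of nodes of each block remain, to the left of the initial end for $u$ and to the right of the final end for $v$. Absorb them two at a time by swaps, moving away from the arc. For an unpaired zero, do the same starting from the first node of its block. Each swap meets the earlier slits at most in its initial point, so it is allowed.

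Every $z_i\in Z_j$ now has order $a_i$ and comes from nodes of $L_j$, so the orders and the fibres are correct. There is a rising pair or an unpaired zero. In the first case, two consecutive edges of a zigzag close up to a loop of period $1$. In the second, a swap provides such a loop. So the group of absolute periods is $\Z[\ii]$.

\smallskip
\emph{Step 4: the component.} If $\cC$ is hyperelliptic, we made one reversal on a torus and no swap, so Lemma \ref{lem:hyp} applies. Suppose that $\cC$ is not hyperelliptic. If $\mu=(g-1,g-1)$, then Theorem \ref{thm:KZ}(3) gives $g\ge3$, and $g\ge5$ when $\cC$ is even. So either there is no pair or $n<g-1$. The last step was then a swap on a surface of genus at least two, and Lemma \ref{lem:swap}(2) excludes the hyperelliptic component. If all orders are even, the surface before the swaps is the odd torus $T$ in the fourth row of the table. In the third row it is hyperelliptic of genus three, hence even. Swaps preserve parity, so the surface lies in $\cC$ by Theorem \ref{thm:KZ}(2). This proves Proposition \ref{prop:cover}. \qed

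\begin{rmk}\label{rmk:onecyl}
The change at the end of Step 1 serves only to produce the period $1$. If we omit it, put all zeros in one class and take $d$ large, then every slit lies on $L_0$. We obtain a surface in $\cC$ with one horizontal cylinder, as needed in Proposition \ref{prop:a}.
\end{rmk}

\subsection{Prescribing the periods}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity was shown in \S\ref{sec:prelim}. For non-discrete $\Gamma$, sufficiency follows from Lemma \ref{lem:dich} and Propositions \ref{prop:a} and \ref{prop:b}.

For $\Gamma=\Z[\ii]$, let $\pi\colon X\to E$ be the cover given by Proposition \ref{prop:cover}. Put $\delta_0=0$. The image of $\chi(\delta_i)$ in $E$ depends only on the class $Z_j$ containing $z_i$; call it $q_j$. The points $q_0,\dots,q_\ell$ are distinct, so there is an isotopy $(h_s)_{0\le s\le1}$ of $E$, starting at the identity, such that $h_1(\pi(Z_j))=q_j$ for all $j$. Pulling back the translation structure of $E$ by $h_s\circ\pi$ gives a path in $\cC$ with constant absolute periods.

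At the end of this path we have $\int_{z_0}^{z_i}\omega\equiv\chi(\delta_i)$ modulo $\Z[\ii]$ for every $i$. The absolute periods of $\omega$ and of $\chi$ both have image $\Z[\ii]$ and volume $d$, so they agree on suitable symplectic bases by Lemma \ref{lem:normal}. By Lemma \ref{lem:basis}, this surface realizes $\chi$.
\end{proof}

\noindent Corollary \ref{cor:main} follows, since a realization of $\chi_a$ forces $\vol(\chi)>0$.

\end{document}
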